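\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ent}{Ent}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\title{The convex infimum convolution inequality in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterize, with constants independent of the dimension, the measures on $\R^n$ which satisfy Maurey's convex infimum convolution inequality with a given convex cost. We also show that passing from the convex Poincar\'e inequality to this inequality with the quadratic-linear cost loses, in the worst case, a factor $(1+o(1))\sqrt n/\ln n$. This answers a question of Adamczak and Strzelecki in the negative.
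\end{abstract}

\section{Introduction}\label{sec:intro}

A probability measure on $\R^n$ is concentrated if a modest enlargement of any set of measure $1/2$ captures almost all of the mass. Functional inequalities are a standard source of such estimates, because many of them pass to product measures with no loss. We write $|x|$ for the Euclidean norm and $B_2^n$ for its unit ball. If $\mu$ is a Borel probability measure on $\R^n$, then $\E f$ stands for $\int f\dd\mu$, and variances, medians and the norm $\|f\|_2$ refer to $\mu$. We put $s_+=\max\{s,0\}$ and $s_-=(-s)_+$.

Two inequalities are relevant here. The first is the Poincar\'e inequality $\var f\le C\,\E|\nabla f|^2$. The second is Maurey's property $(\tau)$ with a cost $\vp$ (see \cite{M}),
\begin{equation}\label{tau}
\E e^{f\Box\vp}\;\E e^{-f}\le 1, \qquad\text{where}\quad (f\Box\vp)(x)=\inf_y\{f(y)+\vp(x-y)\}.
\end{equation}
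Let $\vp_0(r)=r^2/2$ for $|r|\le1$ and $\vp_0(r)=|r|-1/2$ for $|r|>1$. By the work of Bobkov and Ledoux \cite{BL} and of Bobkov, Gentil and Ledoux \cite{BGL}, the Poincar\'e inequality is equivalent to \eqref{tau} with a cost of the form $\vp_0(|x|/C')$, and the constants do not depend on $n$.

Both inequalities fail for nontrivial discrete measures. Talagrand \cite{T} and Maurey \cite{M} showed that much of the theory extends to such measures when only convex sets and functions are considered. One can then no longer replace $f$ by $-f$, so upper and lower tails have to be studied separately.

For a convex $f:\R^n\to\R$ we denote by $\nabla f(x)$ the subgradient at $x$ of least Euclidean length.

\begin{definition}
A measure $\mu$ satisfies the convex Poincar\'e inequality with constant $C_p$ if every convex Lipschitz $f:\R^n\to\R$ is square integrable and satisfies $\var f\le C_p\,\E|\nabla f|^2$. The class of probability measures on $\R^n$ for which this holds with $C_p=1$ is denoted by $\mc P_n$.
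\end{definition}

\noindent The Moreau envelopes $f_\e=f\Box(|\cdot|^2/2\e)$ are convex and $C^1$. They converge uniformly to $f$, and $\nabla f_\e\to\nabla f$ pointwise with $|\nabla f_\e|\le|\nabla f|$. Hence the usual conventions for the gradient at points of non-differentiability all lead to the same inequality.

\begin{definition}
A cost function is a convex lower semicontinuous $\vp:\R^n\to[0,\infty]$ with $\vp(0)=0$ and $\vp(x)\to\infty$ as $|x|\to\infty$. We write $B_\vp(t)=\{\vp\le t\}$. A measure $\mu$ has the convex property $(\tau)$ with cost $\vp$ if \eqref{tau} holds for all convex $f:\R^n\to\R$ bounded from below.
\end{definition}

On the real line these notions are well understood. Building on \cite{BG}, Feldheim, Marsiglietti, Nayar and Wang \cite{FMNW} proved that for a symmetric measure three conditions are equivalent: the tail condition $\mu[x+h,\infty)\le\lambda\mu[x,\infty)$, $x\ge0$, with some $h>0$ and $\lambda<1$; the convex Poincar\'e inequality; and the convex property $(\tau)$ with a cost $\vp_0(x/C_\tau)$. Their constants give $C_\tau\le193\sqrt{C_p}$. Gozlan, Roberto, Samson, Shu and Tetali \cite{GRSST} independently treated all measures on $\R$ and all convex costs which are quadratic near $0$. See \cite{SS,SST} for further one-dimensional results.

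In $\R^n$, Adamczak and Strzelecki \cite[Theorem 1.3]{AS} proved that the convex Poincar\'e inequality is still equivalent to the convex property $(\tau)$ with a quadratic-linear cost. (They use the dual language of weak transport inequalities; see \cite[Lemma 2.5]{AS}.) Their constants depend on a quantile of $|x-\E x|$, which can be of order $\sqrt n$. They suggested that this dependence can be removed \cite[Remark 1.4]{AS}, and they left open whether the convex Poincar\'e inequality gives a dimension-free exponential bound for lower tails. They also noted that no analogue of the tail condition was known for $n>1$ \cite[Remark 1.6]{AS}.

We find such an analogue, for general costs, and we determine the true dependence on the dimension. The first result needs one more definition.

\begin{definition}
A cost function $\vp$ is $M$-regular, where $M\ge1$, if for some norm $\|\cdot\|$ we have $\vp(x)\le\|x\|^2$ when $\|x\|\le1$, and $\vp(x)\ge1$ when $\|x\|\ge M$. For a cost function $\vp$ and $h>0$, the class $\mc M_\vp(h)$ consists of the probability measures $\mu$ such that
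\begin{equation}\label{tail}
\mu(A)\big(1-\mu(A+hB_\vp(t))\big)\le 2e^{-t}\big(1-\mu(A)\big)
\end{equation}
for all closed convex sets $A\subset\R^n$ and all $t>0$.
\end{definition}

\noindent The costs $\vp_0(|x|)$ and $\sum_i\vp_0(x_i)$ are $\frac32$-regular in every dimension, and $\|x\|^p$ is $1$-regular for every norm and every $p\ge2$. For half-lines, \eqref{tail} is a version of the tail condition above.

\begin{thm}\label{char}
Let $\vp$ be an $M$-regular cost function and $\mu$ a probability measure on $\R^n$. The following are equivalent.
\begin{itemize}
\item[(a)] $\mu\in\mc M_\vp(h)$ for some $h>0$.
\item[(b)] There is $C_s>0$ such that for every nonempty closed convex set $A$,
\[
\mu(A)\int\exp\Big(\inf_{y\in A}\vp\Big(\frac{x-y}{C_s}\Big)\Big)\dd\mu(x)\le1 .
\]
\item[(c)] There is $C_\tau>0$ such that $\mu$ has the convex property $(\tau)$ with cost $\vp(\cdot/C_\tau)$.
\end{itemize}
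More precisely, (c) gives (b) with $C_s=C_\tau$, (b) gives (a) with $h=C_s$, and (a) gives (c) with $C_\tau=200Mh$.
\end{thm}

\noindent Thus the convex property $(\tau)$ only has to be tested on convex sets, whatever the dimension. If $\mu$ is not supported on a hyperplane, then (c) itself forces $\vp$ to be $M$-regular for some $M$; see the remark at the end of Section \ref{sec2}.

The convex Poincar\'e inequality cannot be added to this list with dimension-free constants. Let $\kappa_n$ be the infimum of all $C$ such that every $\mu\in\mc P_n$ has the convex property $(\tau)$ with cost $\vp_0(|x|/C)$. By scaling, $\kappa_n$ is the worst ratio $C_\tau/\sqrt{C_p}$ of the optimal constants for this cost in $\R^n$.

\begin{thm}\label{ratio}
For all sufficiently large $n$,
\[
\frac{\sqrt n}{\ln n+2}\le\kappa_n\le\frac{\sqrt n}{\ln n-4}.
\]
\end{thm}

\noindent The lower bound comes from the standard Gaussian measure with an atom of mass $1/(2n)$ added at the origin. We can also identify the best radial cost that the convex Poincar\'e inequality yields. Put
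\[
\Lambda_n(s)=\ln\Big(1+\frac{\cosh(s\sqrt n)-1}{n}\Big),\qquad \theta_n(r)=\sup_{0\le s\le1}\{sr-\Lambda_n(s)\},\quad r\ge0 .
\]
Roughly, $\theta_n(r)$ is quadratic for $r\le n^{-1/2}$, behaves like $rn^{-1/2}\ln(e+r\sqrt n)$ up to $r=\sqrt n$, and grows with slope $1$ afterwards.

\begin{thm}\label{cost}
For every $n\ge1$, every $\mu\in\mc P_n$ has the convex property $(\tau)$ with cost $\theta_n(|x|/200)$. Conversely, if every $\mu\in\mc P_n$ has the convex property $(\tau)$ with a radial cost function $\theta(|x|)$, then $\theta(r)\le\theta_n(2r)$ for all $r\ge0$.
\end{thm}

We now list some consequences. By Theorem \ref{char}, condition \eqref{tail}, which concerns a single measure, passes to arbitrarily long products.

\begin{cor}\label{tensor}
Let $\vp$ be a finite $M$-regular cost function on $\R^n$, let $\mu_1,\dots,\mu_N\in\mc M_\vp(h)$, and set $\Phi(x_1,\dots,x_N)=\sum_i\vp(x_i)$. Then $\mu_1\otimes\dots\otimes\mu_N$ has the convex property $(\tau)$ with cost $\Phi(\cdot/(200Mh))$ and belongs to $\mc M_\Phi(200Mh)$.
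\end{cor}

\noindent The next corollary settles the question about lower tails. Chebyshev's bound is the best possible up to the scale $\sqrt n$, even if one also assumes the convex log-Sobolev inequality
\begin{equation}\label{lsi}
\ent_\mu(e^f)\le2\,\E\big(|\nabla f|^2e^f\big)\qquad\text{for all convex Lipschitz } f,
\end{equation}
where $\ent_\mu(Z)=\E(Z\ln Z)-\E Z\,\ln\E Z$.

\begin{cor}\label{lower}
If $\mu\in\mc P_n$ and $f$ is convex and $1$-Lipschitz, then for $t>0$
\[
\mu(f\le\E f-t)\le\min\big\{t^{-2},\,e^{4+\sqrt n-t}\big\}.
\]
On the other hand, for every $t\in[1,\sqrt n/2]$ there is $\mu\in\mc P_n$ satisfying \eqref{lsi} such that $\mu(f\le \E f-t)\ge1/(10t^2)$ for $f(x)=|x|$.
\end{cor}

\noindent Finally, we obtain an $n$-dimensional form of the Bobkov--G\"otze criterion \cite{BG} for the convex Poincar\'e inequality itself.

\begin{cor}\label{poin}
Consider the following two conditions on a probability measure $\mu$ on $\R^n$:
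\begin{itemize}
\item[(i)] $1-\mu(A+hB_2^n)\le\frac14(1-\mu(A))$ for all closed convex $A$ with $\mu(A)\ge1/2$;
\item[(ii)] $\var f\le V$ for all convex $1$-Lipschitz $f$.
\end{itemize}
The convex Poincar\'e inequality implies (i) with $h=\sqrt{8C_p}$ and (ii) with $V=C_p$. Conversely, (i) and (ii) imply it with $C_p=4h^2+20V$. Moreover, (i) implies (ii) with $V=8nh^2$.
\end{cor}

Let us compare Theorem \ref{char} with related work. The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are standard; see \cite{M} and \cite[Proposition 2.4]{LW}. Lata\l a and Wojtaszczyk \cite[Proposition 2.9]{LW} deduced the unrestricted property $(\tau)$ from an enlargement inequality for all Borel sets together with Cheeger's inequality. Their argument compares $\mu$ with the exponential measure. It is not available under \eqref{tail}, which does not require small convex sets to grow at all under small enlargements. The characterizations in \cite{GRS} and \cite{GRST} are of a different kind, since they assume concentration for all the powers $\mu^{\otimes N}$.

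Our proofs use several known ideas. The reduction of \eqref{tau} to a bound on the sum of the two integrals, and the function $H$ below, come from \cite{M,FMNW}. Lemma \ref{contr} is a relative of \cite[Lemma 1]{FMNW}, and Lemma \ref{upper} is a variant of estimates in \cite{BL} and \cite[Section 3]{AS}. Supporting hyperplanes at typical points were used to control lower tails in \cite[Lemma 2.4]{AS}, and Lipschitz approximation on a typical set appears in \cite{BNT}.

Section \ref{sec2} contains the proof of Theorem \ref{char}. Theorems \ref{ratio} and \ref{cost} are proved in Section \ref{sec3}, and the corollaries in Section \ref{sec4}.

\section{Proof of Theorem \ref{char}}\label{sec2}

Throughout the paper
\[
H(s)=e^s+e^{-s}-2=4\sinh^2(s/2).
\]
This function is even and convex, and $H(s)/s^2$ increases on $(0,\infty)$. For $s\ge0$ we have $s^2\le H(s)\le e^s$ and $H'(s)\le2se^s$. For $0\le s\le2$ we have $H(s)\le1.4s^2$.

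The first lemma reduces \eqref{tau} to separate estimates of an upper and a lower tail.

\begin{lem}\label{sum}
Let $g\le f$ be real Borel functions and $\Gamma=\E(1-e^{g-f})$. If
\[
\E H(g_+)+\E H(f_-)\le\Gamma/3,
\]
then $\E e^g\,\E e^{-f}\le1$.
\end{lem}

\begin{proof}
We claim that for real $u\le v$ and $b=1-e^{u-v}\in[0,1)$,
\begin{equation}\label{point}
e^u+e^{-v}-2\le\tfrac32\big(H(u_+)+H(v_-)\big)-\tfrac12b .
\end{equation}
If $u\le0\le v$, then $(1-e^u)(1-e^{-v})\ge0$ shows that the left side is at most $-b$. If $0\le u\le v$, the left side equals $H(u)-e^{-u}b$, and
\[
e^{-u}b=b-b(1-e^{-u})\ge b-\tfrac12b^2-\tfrac12(1-e^{-u})^2\ge\tfrac12b-\tfrac12H(u).
\]
The case $u\le v\le0$ follows from this one by the substitution $(u,v)\mapsto(-v,-u)$. Integrating \eqref{point} gives $\E e^g+\E e^{-f}\le2$, so the product of the two integrals is at most $1$.
\end{proof}

If $f$ is convex and bounded from below and $\psi$ is a cost function, then $f\Box\psi$ is convex and $\inf f\le f\Box\psi\le f$. We write $\psi^*(p)=\sup_z\{\scal pz-\psi(z)\}\ge0$ for the Legendre transform.

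\begin{lem}\label{sub}
Let $f$ and $\psi$ be as above, $w=f\Box\psi$, $x\in\R^n$ and $p=\nabla w(x)$. Then
\[
f(y)\ge w(x)+\scal p{y-x}+\psi^*(p)\qquad\text{for all } y\in\R^n.
\]
In particular, $f-w\ge\psi^*(\nabla w)$.
\end{lem}

\begin{proof}
For every $z$ we have $f(y)+\psi(z)\ge w(y+z)\ge w(x)+\scal p{y-x}+\scal pz$. Take the supremum over $z$.
\end{proof}

\begin{lem}\label{contr}
Let $K$ be the unit ball of a norm with dual norm $\|\cdot\|_*$, and let $R>0$. Suppose that $1-\mu(A+RK)\le\frac14(1-\mu(A))$ for all closed convex $A$ with $\mu(A)\ge1/2$. If $w$ is convex with median $0$ and $L>0$, then
\[
\big\|\min\{w_+,L\}\big\|_2\le2\,\big\|\min\{R\|\nabla w\|_*,L\}\big\|_2 .
\]
\end{lem}

\begin{proof}
Put $T(s)=\min\{s_+,L\}$ and $u=w-R\|\nabla w\|_*$. Let $s\ge0$. If $x=y+z$ with $w(y)\le s$ and $z\in RK$, then
\[
s\ge w(x)-\scal{\nabla w(x)}z\ge u(x).
\]
The assumption, applied to $A=\{w\le s\}$, therefore gives $\mu(u>s)\le\frac14\mu(w>s)$. Hence $\|T(u)\|_2\le\frac12\|T(w)\|_2$. Since $T(w)\le T(u)+\min\{R\|\nabla w\|_*,L\}$ and $T$ is bounded, the triangle inequality finishes the proof.
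\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
We first prove that (a) implies (c). Rescaling $\vp$ and the norm, we may assume that $h=1$. By convexity, $\vp(z)\ge\|z\|/M$ when $\|z\|\ge M$, so
\begin{equation}\label{growth}
\|z\|\le M\max\{1,\vp(z)\},\qquad z\in\R^n.
\end{equation}

\textit{Step 1.} Let $C=100M$ and $\psi=\vp(\cdot/C)$. Note that $\psi\le\vp/C$. Given a convex $f$ bounded from below, define
\[
w=f\Box\psi,\qquad g=w\Box\psi .
\]
Then $g\le w\le f$. Since $(\psi\Box\psi)(x)=2\psi(x/2)\ge\vp(x/(2C))$, we have $g\ge f\Box\vp(\cdot/(200M))$. It therefore suffices to show that $\E e^g\,\E e^{-f}\le1$. Adding a constant to $f$, we may assume that $0$ is a median of $w$. Set
\[
a=\min\{1,C\|\nabla w\|_*\},\qquad \sigma=\|a\|_2\le1 .
\]
By regularity, $\psi^*(p)\ge\tau C\|p\|_*-\tau^2$ for every $\tau\in[0,1]$. The choice $\tau=a/2$ and Lemma \ref{sub} give $f-g\ge f-w\ge a^2/4$. As $1-e^{-1/4}>1/5$, we obtain $\E(1-e^{g-f})\ge\sigma^2/5$. By Lemma \ref{sum} it remains to prove that
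\begin{equation}\label{goal}
\E H(g_+)+\E H(f_-)\le\sigma^2/15 .
\end{equation}

\textit{Step 2.} We estimate the upper tail. For $s>0$ the set $A_s=\{w\le s\}$ is closed and convex, and $\mu(A_s)\ge1/2$. On $A_s+B_\vp(Cs)$ we have $g\le2s$, because $\psi\le\vp/C$. Thus \eqref{tail} gives $\mu(g>2s)\le4e^{-Cs}\mu(w>s)$, and
\begin{align*}
\E H(g_+)&=\int_0^\infty2H'(2s)\,\mu(g>2s)\dd s\le32\int_0^\infty se^{-(C-2)s}\mu(w>s)\dd s\\
&\le32\,\E\min\Big\{\frac{w_+^2}2,\frac1{(C-2)^2}\Big\}\le16\,\Big\|\min\Big\{w_+,\frac{3M}C\Big\}\Big\|_2^2 .
\end{align*}
By \eqref{growth}, $B_\vp(3)\subset\{\|z\|\le3M\}$. Since $4e^{-3}<1/4$, condition \eqref{tail} with $t=3$ shows that Lemma \ref{contr} applies with $R=3M$. With $L=3M/C$ it bounds the last norm by $6M\sigma/C$. Hence
\begin{equation}\label{up}
\E H(g_+)\le576\,M^2\sigma^2/C^2 .
\end{equation}

\textit{Step 3.} We estimate the lower tail. Let $G=\{w\ge0,\ a\le2\sigma\}$. By Chebyshev's inequality, $\mu(G)\ge1/4$. Take $x\in G$ and $y\in\R^n$, and write $p=\nabla w(x)$, $z=x-y$. By Lemma \ref{sub},
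\begin{equation}\label{supp}
-f(y)\le\scal pz-\psi^*(p).
\end{equation}
If $\sigma=0$, then $p=0$, so $f\ge0$ everywhere and \eqref{goal} follows from \eqref{up}. Assume that $\sigma>0$ and put $\beta=2M\sigma/C\le1/50$.

If $a(x)<1$, the right side of \eqref{supp} is at most $\|p\|_*\|z\|=a(x)\|z\|/C$. If $a(x)=1$, it is at most $\psi(z)\le a(x)\vp(z)/C$. In both cases \eqref{growth} yields
\[
-f(y)\le\beta\max\{1,\vp(x-y)\},\qquad x\in G,\ y\in\R^n .
\]
Let $t'>t\ge1$ and $A=\{f\le-\beta t'\}$. The last inequality shows that $G$ is disjoint from $A+B_\vp(t)$, so \eqref{tail} gives $\mu(A)\le8e^{-t}$. Letting $t'\downarrow t$ we get $\mu(f_->\beta t)\le8e^{-t}$ for $t\ge1$. This bound is trivial for $0<t<1$. Therefore
\[
\E H(f_-)\le\int_0^\infty2re^r\cdot8e^{-r/\beta}\dd r=\frac{16\beta^2}{(1-\beta)^2}\le68\,M^2\sigma^2/C^2 .
\]
Together with \eqref{up}, this bounds the left side of \eqref{goal} by $0.0644\,\sigma^2$. Thus \eqref{goal} holds and (c) follows.

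\medskip
The two remaining implications hold for every cost function, and we may take $C_\tau=1$ and $C_s=1$, respectively. Let $A$ be nonempty, closed and convex, and write $\vp_A(x)=\inf_{y\in A}\vp(x-y)$. The sets $B_\vp(t)$ are compact, so $\{\vp_A\le t\}=A+B_\vp(t)$.

Assume (c) and apply \eqref{tau} to $f_k=k\dist(\cdot,A)$. We have $\E e^{-f_k}\ge\mu(A)$. By compactness of the sets $B_\vp(t)$, the functions $f_k\Box\vp$ increase to $\vp_A$. Monotone convergence gives (b).

Assume (b). Since $\vp_A=0$ on $A$, we get $\mu(A)\big(\mu(A)+e^t\mu(\vp_A>t)\big)\le1$. As $1-\mu(A)^2\le2(1-\mu(A))$, this implies \eqref{tail}.
\end{proof}

\begin{rem*}
Suppose that $\mu$ is not supported on a hyperplane and has the convex property $(\tau)$ with a cost function $\vp$. As in \cite[Remark 2.12]{LW}, we test \eqref{tau} with $\max\{\scal px,-k\}$ and let $k\to\infty$. This gives
\[
\vp^*(p)\ge\ln\iint\cosh\scal p{x-y}\dd\mu(x)\dd\mu(y).
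\]
Hence $\vp^*(p)\ge c\min\{|p|^2,|p|\}$ for some $c>0$, and so $\vp(x)=O(|x|^2)$ near the origin. It follows that $\vp$ is $M$-regular for some $M$, with respect to a multiple of the Euclidean norm.
\end{rem*}

\section{Proofs of Theorems \ref{ratio} and \ref{cost}}\label{sec3}

We start with the extremal example. Let $\gamma_n$ be the standard Gaussian measure on $\R^n$ and
\[
\nu_n=(1-\e)\gamma_n+\e\delta_0,\qquad \e=\frac1{2n}.
\]
Note that $\e(1-\e)\ge1/(4n)$. We write $m_n=\int|x|\dd\gamma_n$. The Gaussian Poincar\'e inequality gives $m_n\ge\sqrt{n-1}$. Since $m_1=\sqrt{2/\pi}$, we also have $m_n\ge\sqrt{n/2}$ for all $n$.

\begin{lem}\label{example}
The measure $\nu_n$ belongs to $\mc P_n$ and satisfies \eqref{lsi}.
\end{lem}

\begin{proof}
Let $F$ be convex, with $F$ and $\nabla F$ growing at most exponentially, and put $d=\int F\dd\gamma_n-F(0)$. By Jensen's inequality $d\ge0$. Convexity and integration by parts give
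\[
d\le\int\scal{\nabla F(x)}x\dd\gamma_n=\int F(x)(|x|^2-n)\dd\gamma_n .
\]
Let $c_k$ be the $L^2(\gamma_n)$ norm of the component of degree $k$ in the Hermite expansion of $F$. The function $|x|^2-n$ lies in the component of degree $2$ and has squared norm $2n$, so $d^2\le2nc_2^2$. Since $\var_{\gamma_n}F=\sum_{k\ge1}c_k^2$ and $\int|\nabla F|^2\dd\gamma_n=\sum_kkc_k^2$, we obtain
\begin{equation}\label{hermite}
\var_{\gamma_n}F+\frac{d^2}{2n}\le\int|\nabla F|^2\dd\gamma_n .
\end{equation}
Consequently
\[
\var_{\nu_n}F=(1-\e)\big(\var_{\gamma_n}F+\e d^2\big)\le(1-\e)\int|\nabla F|^2\dd\gamma_n\le\int|\nabla F|^2\dd\nu_n ,
\]
that is, $\nu_n\in\mc P_n$.

To prove \eqref{lsi}, take $F=e^{f/2}$, $\alpha=(\int F^2\dd\gamma_n)^{1/2}$ and $\beta=F(0)\le\alpha$. We use the standard bound $\ent(Z)\le\E(Z\ln(Z/c)-Z+c)$ with $c=\alpha^2$. We also use $r^2\ln r^2-r^2+1\le2(1-r)^2$ for $r\in(0,1]$, which follows by comparing second derivatives. These give
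\[
\ent_{\nu_n}(F^2)\le(1-\e)\ent_{\gamma_n}(F^2)+2\e(\alpha-\beta)^2 .
\]
By the Gaussian log-Sobolev inequality \cite{G}, the first term is at most $2\int|\nabla F|^2\dd\nu_n$. Next, $\alpha-\beta\le(\var_{\gamma_n}F)^{1/2}+d$. By the Cauchy--Schwarz inequality and \eqref{hermite}, the second term is at most
\[
2\e(1+2n)\int|\nabla F|^2\dd\gamma_n\le6\int|\nabla F|^2\dd\nu_n .
\]
Since $8|\nabla F|^2=2|\nabla f|^2e^f$, we get \eqref{lsi}.
\end{proof}

In the next two lemmas, and in the proofs of the upper bounds, $\mu\in\mc P_n$ is translated so that its barycenter is $0$. Then $\E|x|^2\le n$. We shall often use the fact that the mean and a median differ by at most the standard deviation.

\begin{lem}\label{upper}
Let $\mu\in\mc P_n$, let $u$ be convex and $1$-Lipschitz with median $0$, and let $\sigma=\|\nabla u\|_2$. Then $\E H(u_+)\le4\sigma^2$ and $\E e^u\le e^{3\sigma}$. In particular, $\E e^{\scal bx}\le e^{4|b|}$ for $|b|\le1$.
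\end{lem}

\begin{proof}
Let $S_k(s)=2\sinh(s_+/2)$ for $s\le k$, and continue $S_k$ along its tangent line for $s>k$. Then $S_k$ is convex, non-decreasing and Lipschitz, and its right derivative satisfies $(S_k')^2\le1+S_k^2/4$. The function $v=S_k(u)$ is convex and Lipschitz, and it vanishes on a set of measure at least $1/2$. Thus $(\E v)^2\le\frac12\E v^2$, and
\[
\tfrac12\E v^2\le\var v\le\E\big(1+\tfrac14v^2\big)|\nabla u|^2\le\sigma^2+\tfrac14\E v^2 .
\]
Hence $\E v^2\le4\sigma^2$, and the first claim follows as $k\to\infty$. Since $e^s\le1+s_++H(s_+)$ and $s_+^2\le H(s_+)$, we get $\E e^u\le1+2\sigma+4\sigma^2\le e^{3\sigma}$. The last claim holds because a median of $\scal bx$ is at most $|b|$.
\end{proof}

\begin{lem}\label{low}
Let $\mu\in\mc P_n$, let $u$ be convex and Lipschitz with $\|\nabla u\|_2\le\sigma$, and put $b=\E\nabla u$. Then $|b|\le\sigma$ and
\begin{equation}\label{affine}
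u(y)\ge\E u+\scal by-\sigma\sqrt n\qquad\text{for all } y\in\R^n.
\end{equation}
If in addition $u$ has median $0$, and $\eta\in(0,1)$ satisfies $\eta\ge2\sigma$, then
\begin{equation}\label{lowH}
\E H(u_-)\le\frac1nH\Big(\frac{\sigma\sqrt n}{1-\eta}\Big)+\frac{20\sigma^2}\eta .
\end{equation}
\end{lem}

\begin{proof}
The bound $|b|\le\sigma$ is Jensen's inequality. Let $\ell(y)=-\E u-\scal by$ and $v=u+\ell$. The function $v$ is convex with mean zero, and $\nabla u-b$ is a subgradient of $v$ with mean zero and $\|\nabla u-b\|_2\le\sigma$. Hence $\E v^2\le\sigma^2$. Integrating the inequality
\[
v(y)\ge v(x)+\scal{\nabla u(x)-b}{y-x}
\]
with respect to $\mu(\mathrm{d}x)$ gives $v(y)\ge-\E\scal{\nabla u(x)-b}x\ge-\sigma\sqrt n$. This is \eqref{affine}.

For \eqref{lowH} we may assume that $\sigma>0$. Since $u_-\le v_-+\ell_+$, convexity gives
\[
H(u_-)\le(1-\eta)H\Big(\frac{v_-}{1-\eta}\Big)+\eta H\Big(\frac{\ell_+}\eta\Big).
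\]
As $v_-\le\sigma\sqrt n$ and $H(s)/s^2$ increases,
\[
\E H\Big(\frac{v_-}{1-\eta}\Big)\le\frac{\E v_-^2}{\sigma^2n}H\Big(\frac{\sigma\sqrt n}{1-\eta}\Big)\le\frac1nH\Big(\frac{\sigma\sqrt n}{1-\eta}\Big).
\]
Next, $|\E u|\le\sigma$ and $\var\ell\le\sigma^2$, so a median $m$ of $\ell$ satisfies $m\le2\sigma$. Thus $\ell_+\le2\sigma+(\ell-m)_+$. The function $2(\ell-m)/\eta$ is $1$-Lipschitz and $4\sigma/\eta\le2$, so Lemma \ref{upper} yields
\[
\E H\Big(\frac{\ell_+}\eta\Big)\le\frac12H\Big(\frac{4\sigma}\eta\Big)+\frac12\E H\Big(\frac{2(\ell-m)_+}\eta\Big)\le(11.2+8)\frac{\sigma^2}{\eta^2}.
\]
Combining these bounds proves \eqref{lowH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratio}]
Suppose that $\nu_n$ has the convex property $(\tau)$ with cost $\vp_0(|x|/C)$. We apply condition (b) of Theorem \ref{char} to $A=\{0\}$. Since $\vp_0(r)\ge r-1/2$, Jensen's inequality gives $\e(1-\e)\exp(m_n/C-1/2)\le1$. By Lemma \ref{example},
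\[
\kappa_n\ge\frac{\sqrt{n-1}}{\ln n+\ln4+1/2}.
\]
As $\ln4+1/2<2$, the lower bound follows for large $n$.

For the upper bound, let $n$ be large, let $\mu\in\mc P_n$, and put
\[
C=\frac{\sqrt n}{\ln n-4},\qquad\eta=\frac1{\ln n-3},\qquad\psi(x)=\vp_0(|x|/C).
\]
Then $\psi^*(p)=C^2|p|^2/2$ for $|p|\le1/C$, and $\psi^*(p)=\infty$ otherwise. Let $f$ be convex and bounded from below, and let $g=f\Box\psi$. We may assume that $g$ has median $0$. By Lemma \ref{sub}, $g$ is $(1/C)$-Lipschitz and $f-g\ge C^2|\nabla g|^2/2$. Put $\sigma=\|\nabla g\|_2\le1/C$. Since $1-e^{-1/2}>1/3$,
\[
\Gamma=\E(1-e^{g-f})\ge C^2\sigma^2/3 .
\]
We have $C\sigma\le1$ and $\sqrt n/(C(1-\eta))=\ln n-3$, so
\[
\frac1nH\Big(\frac{\sigma\sqrt n}{1-\eta}\Big)\le\frac{C^2\sigma^2}nH(\ln n-3)\le e^{-3}C^2\sigma^2\le\frac{C^2\sigma^2}{20}.
\]
For large $n$ we have $2/C\le\eta<1$. Since $f_-\le g_-$, Lemmas \ref{upper} and \ref{low} give
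\[
\E H(g_+)+\E H(f_-)\le\Big(4+20(\ln n-3)+\frac{C^2}{20}\Big)\sigma^2 .
\]
For all large $n$, independently of $\mu$ and $f$, this is at most $C^2\sigma^2/9\le\Gamma/3$. Lemma \ref{sum} shows that $\kappa_n\le C$.
\end{proof}

For Theorem \ref{cost} we have to replace $\|\nabla g\|_2$ by a typical value of the gradient.

\begin{lem}\label{minor}
Let $g$ be convex with median $0$, and suppose that $\mu(|\nabla g|\le\rho)\ge3/4$. Then there is a convex $\rho$-Lipschitz function $u\le g$ with $\mu(u\ge0)\ge1/4$. If $u$ is square integrable, then $\E u\ge-2\sqrt{\var u}$.
\end{lem}

\begin{proof}
The set $G=\{g\ge0,\ |\nabla g|\le\rho\}$ has measure at least $1/4$. Take
\[
u(y)=\sup_{x\in G}\{g(x)+\scal{\nabla g(x)}{y-x}\}.
\]
This function is convex and $\rho$-Lipschitz, it is at most $g$, and it equals $g$ on $G$. If $\E u<0$, then $\var u\ge\mu(G)(\E u)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cost}]
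Write $q(s)=H(s\sqrt n)/(2n)$, so that $\Lambda_n=\ln(1+q)$ and $q(s)\ge s^2/2$. The function $\Lambda_n$ is convex, because it is the logarithm of the Laplace transform of $(1-\frac1n)\delta_0+\frac1{2n}(\delta_{\sqrt n}+\delta_{-\sqrt n})$.

\textit{Step 1.} Let $\mu\in\mc P_n$, $C=200$ and $\psi(x)=\theta_n(|x|/C)$. Then $\psi^*(p)=\Lambda_n(C|p|)$ for $|p|\le1/C$, and $\psi^*(p)=\infty$ otherwise. Let $f$ be convex and bounded from below, and normalize it so that $g=f\Box\psi$ has median $0$. By Lemma \ref{sub}, $g$ is $(1/C)$-Lipschitz and, with $\sigma=\|\nabla g\|_2$,
\begin{equation}\label{gain}
\Gamma=\E(1-e^{g-f})\ge\E\frac{q(C|\nabla g|)}{1+q(C|\nabla g|)}\ge\frac{C^2\sigma^2}3 .
\end{equation}
Choose $\rho\in[0,1/C]$ with $\mu(|\nabla g|\le\rho)\ge3/4$ and $\mu(|\nabla g|\ge\rho)\ge1/4$.

\textit{Step 2.} Suppose that $q(C\rho/2)>1$. We have $\E g\ge-1/C$ and $\var g\le1/C^2$. By Chebyshev's inequality, each of the sets $\{g<-5/C\}$ and $\{|x|>4\sqrt n\}$ has measure at most $1/16$. So there is a point $x$ with $g(x)\ge-5/C$ and $|x|\le4\sqrt n$ at which $p=\nabla g(x)$ satisfies $|p|\ge\rho$.

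Put $a=C|p|\sqrt n/2$. Then $H(a)>2n$, which implies $a>1$ and
\[
H(2a)=H(a)(e^a+e^{-a}+2)\ge2ne^a .
\]
Hence $\psi^*(p)\ge a$. Since $|\scal px|\le8a/C$, Lemma \ref{sub} gives
\[
f(y)\ge\scal py-\frac5C+a\Big(1-\frac8C\Big)\ge\scal py+1-\frac{13}C\qquad\text{for all } y .
\]
By Lemma \ref{upper},
\[
\E e^g\,\E e^{-f}\le\exp\Big(\frac3C+\frac4C+\frac{13}C-1\Big)\le1 .
\]

\textit{Step 3.} Suppose that $q(C\rho/2)\le1$. The first inequality in \eqref{gain} and the choice of $\rho$ give $\Gamma\ge q(C\rho/2)/8$. Let $u\le g\le f$ be given by Lemma \ref{minor}. Since $\var u\le\rho^2$, a median $m$ of $u$ satisfies $m\ge-3\rho$. Thus $f_-\le3\rho+(u-m)_-$. We apply \eqref{lowH} to $2(u-m)$, with $2\rho$ in place of $\sigma$ and with $\eta=1/2$, and obtain
\[
\E H(f_-)\le\tfrac12H(6\rho)+\tfrac12\E H\big(2(u-m)_-\big)\le26\rho^2+q(4\rho)+80\rho^2\le15\,q(4\rho).
\]
As $q(s)/s^2$ increases, $q(4\rho)\le(8/C)^2q(C\rho/2)$. Therefore $\E H(f_-)\le7680\,\Gamma/C^2$. By Lemma \ref{upper} and \eqref{gain}, $\E H(g_+)\le4\sigma^2\le12\,\Gamma/C^2$. The sum of these bounds is at most $\Gamma/3$, so Lemma \ref{sum} applies. This proves the first assertion.

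\textit{Step 4.} Suppose that every $\mu\in\mc P_n$ has the convex property $(\tau)$ with cost $\theta(|x|)$. For $s\ge0$ put $\theta^*(s)=\sup_{r\ge0}\{sr-\theta(r)\}$. The infimum convolution of $s|x|$ with $\theta(|x|)$ is at least $s|x|-\theta^*(s)$. Hence, for every $\mu\in\mc P_n$,
\[
e^{\theta^*(s)}\ge\E e^{s|x|}\,\E e^{-s|x|}=1+\frac12\iint H\big(s(|x|-|y|)\big)\dd\mu(x)\dd\mu(y).
\]
For $\mu=\nu_n$, Jensen's inequality shows that the right side is at least
\[
1+\e(1-\e)H(sm_n)\ge1+\frac{H(s\sqrt{n/2})}{4n}\ge1+q(s/2).
\]
So $\theta^*(s)\ge\Lambda_n(s/2)$. Next, the measure with density $e^{-2|r|}$ on a coordinate axis belongs to $\mc P_n$, by \cite[Lemma 2.1]{BL} and scaling. It shows that $\theta^*(s)=\infty$ for $s\ge2$. Since $\theta$ is convex, non-decreasing and lower semicontinuous,
\[
\theta(r)=\sup_{s\ge0}\{sr-\theta^*(s)\}\le\sup_{0\le s\le2}\{sr-\Lambda_n(s/2)\}=\theta_n(2r).\qedhere
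\]
\end{proof}

\section{Concentration properties}\label{sec4}

It remains to prove the three corollaries.

\begin{proof}[Proof of Corollary \ref{tensor}]
By Theorem \ref{char}, each $\mu_i$ has the convex property $(\tau)$ with cost $\vp(\cdot/(200Mh))$. By \cite[Lemma 5]{M}, a product of measures with the convex property $(\tau)$ has this property with the sum of the costs. This gives the first claim. The second follows from the implications (c)$\Rightarrow$(b)$\Rightarrow$(a), which were proved for all cost functions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lower}]
The bound $t^{-2}$ is Chebyshev's inequality. Translate $\mu$ so that its barycenter is $0$. By \eqref{affine} with $\sigma=1$ and by Lemma \ref{upper},
\[
\mu(f\le\E f-t)\le\mu\big(-\scal bx\ge t-\sqrt n\big)\le e^{4+\sqrt n-t}.
\]
Now let $1\le t\le\sqrt n/2$ and $k=\lceil4t^2\rceil$, so that $4\le k\le\min\{n,5t^2\}$. Let $\mu$ be the measure $\nu_k$ on a $k$-dimensional subspace of $\R^n$. By Lemma \ref{example}, it belongs to $\mc P_n$ and satisfies \eqref{lsi}. For $f(x)=|x|$ we have
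\[
\E f\ge\tfrac78\sqrt{k-1}\ge\tfrac78\sqrt3\,t\ge t .
\]
Hence $\mu(f\le\E f-t)\ge\mu(\{0\})=1/(2k)\ge1/(10t^2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{poin}]
Assume the convex Poincar\'e inequality. Condition (ii) is immediate. For (i) we argue as in \cite{FMNW} and take $f=\dist(\cdot,A)$. Both $f$ and $\nabla f$ vanish on $A$, and $\mu(A)\ge1/2$, so
\[
\tfrac12h^2\mu(f>h)\le\tfrac12\E f^2\le\var f\le C_p\big(1-\mu(A)\big).
\]
This gives (i) with $h^2=8C_p$.

Assume (i). Letting $L\to\infty$ in Lemma \ref{contr}, we get
\begin{equation}\label{plus}
\E f_+^2\le4h^2\,\E|\nabla f|^2
\end{equation}
for every convex Lipschitz $f$ with median $0$. Let $m_i$ be a median of the $i$-th coordinate and $m=(m_1,\dots,m_n)$. Applying \eqref{plus} to $\pm(x_i-m_i)$ gives $\E|x-m|^2\le8nh^2$. This implies (ii) with $V=8nh^2$.

Finally, assume (i) and (ii). Let $f$ be convex and Lipschitz with median $0$, and put $\sigma=\|\nabla f\|_2$. Lemma \ref{minor} with $\rho=2\sigma$ provides $u\le f$ with $\var u\le4\sigma^2V$ and $(\E u)_-^2\le4\var u$. Hence
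\[
\E f_-^2\le\E u_-^2\le\var u+(\E u)_-^2\le20V\sigma^2 .
\]
Adding \eqref{plus}, we conclude that $\var f\le\E f^2\le(4h^2+20V)\sigma^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} R. Adamczak, M. Strzelecki, \emph{On the convex Poincar\'e inequality and weak transportation inequalities}, Bernoulli 25 (2019), 341--374. Statement numbers refer to arXiv:1703.01765.

\bibitem{BGL} S. G. Bobkov, I. Gentil, M. Ledoux, \emph{Hypercontractivity of Hamilton--Jacobi equations}, J. Math. Pures Appl. 80 (2001), 669--696.

\bibitem{BG} S. G. Bobkov, F. G\"otze, \emph{Discrete isoperimetric and Poincar\'e-type inequalities}, Probab. Theory Related Fields 114 (1999), 245--277.

\bibitem{BL} S. G. Bobkov, M. Ledoux, \emph{Poincar\'e's inequalities and Talagrand's concentration phenomenon for the exponential distribution}, Probab. Theory Related Fields 107 (1997), 383--400.

\bibitem{BNT} S. G. Bobkov, P. Nayar, P. Tetali, \emph{Concentration properties of restricted measures with applications to non-Lipschitz functions}, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2169, Springer, 2017, 25--53.

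\bibitem{FMNW} N. Feldheim, A. Marsiglietti, P. Nayar, J. Wang, \emph{A note on the convex infimum convolution inequality}, Bernoulli 24 (2018), 257--270; arXiv:1505.00240.

\bibitem{GRS} N. Gozlan, C. Roberto, P.-M. Samson, \emph{From dimension free concentration to the Poincar\'e inequality}, Calc. Var. Partial Differential Equations 52 (2015), 899--925.

\bibitem{GRSST} N. Gozlan, C. Roberto, P.-M. Samson, Y. Shu, P. Tetali, \emph{Characterization of a class of weak transport-entropy inequalities on the line}, Ann. Inst. Henri Poincar\'e Probab. Stat. 54 (2018), 1667--1693.

\bibitem{GRST} N. Gozlan, C. Roberto, P.-M. Samson, P. Tetali, \emph{Kantorovich duality for general transport costs and applications}, J. Funct. Anal. 273 (2017), 3327--3405.

\bibitem{G} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. 97 (1975), 1061--1083.

\bibitem{LW} R. Lata\l a, J. O. Wojtaszczyk, \emph{On the infimum convolution inequality}, Studia Math. 189 (2008), 147--187.

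\bibitem{M} B. Maurey, \emph{Some deviation inequalities}, Geom. Funct. Anal. 1 (1991), 188--197.

\bibitem{SS} Y. Shu, M. Strzelecki, \emph{A characterization of a class of convex log-Sobolev inequalities on the real line}, Ann. Inst. Henri Poincar\'e Probab. Stat. 54 (2018), 2075--2091.

\bibitem{SST} M. Strzelecka, M. Strzelecki, T. Tkocz, \emph{On the convex infimum convolution inequality with optimal cost function}, ALEA Lat. Am. J. Probab. Math. Stat. 14 (2017), 903--915.

\bibitem{T} M. Talagrand, \emph{An isoperimetric theorem on the cube and the Kintchine--Kahane inequalities}, Proc. Amer. Math. Soc. 104 (1988), 905--909.

\end{thebibliography}

\end{document}
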